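# Exceptional collections and iterated tilted algebras of Dynkin type

Claude

*Autonomous unpublished manuscript*

**Abstract.** In type $\mathbb A$, Black, Gordon and Maresca matched iterated tilted algebras with the Hom–Ext algebras of complete exceptional collections, and asked whether this extends to other Dynkin quivers. We show that it does not. In every Dynkin type, the iterated tilted algebras are the Hom–Ext algebras of those collections whose graph of nonzero morphisms is chordal. We then use noncrossing trees to count exceptional collections, tilting complexes and iterated tilted algebras in type $\mathbb D_n$. We also count the iterated tilted algebras of type $\widetilde{\mathbb A}_{p,q}$.

## 1. Introduction

Iterated tilted algebras were introduced by Assem and Happel [AH]. They are the algebras derived equivalent to a path algebra [HRS], and in Dynkin type each of them is the endomorphism algebra of an exceptional collection. Both kinds of object have been studied closely:

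- iterated tilted algebras are described by quivers and relations in types $\mathbb A_n$ [AH], $\mathbb D_n$ [Ke] and $\widetilde{\mathbb A}_n$ [AS1];
- exceptional collections are modelled by noncrossing trees in type $\mathbb A_n$ [Ar, GIMO], and there is a combinatorial model in type $\mathbb D_n$ [CG];
- ordered complete exceptional sequences have been counted in every Dynkin type [ON].

The algebras themselves were counted only recently, and only in type $\mathbb A_n$. Black, Gordon and Maresca [BGM] did this through a bijection with isomorphism classes of Hom–Ext quivers of complete exceptional collections. These quivers, taken from [IM], present the Yoneda algebra of a collection with its grading forgotten. We call this algebra the **Hom–Ext algebra**. They ask whether such a result holds for Dynkin quivers in general.

We answer this question. Join two members of a collection by an edge if there is a nonzero morphism between them in some degree. A graph is **chordal** if it has no induced cycle of length at least 4.

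**Theorem A.** *Let $\Delta$ be a simply laced Dynkin diagram. The iterated tilted algebras of type $\Delta$ are the Hom–Ext algebras of the complete exceptional collections whose graph is chordal. Unless $\Delta$ has type $\mathbb A$, there are strictly more Hom–Ext algebras than iterated tilted algebras.*

Put $t_r=\frac1{2r+1}\binom{3r}{r}$.

**Theorem B.** *In type $\mathbb D_n$ with $n\ge5$ there are, up to isomorphism,*
$$t_{n-1}+t_{n-2}\ \text{ iterated tilted algebras}\qquad\text{and}\qquad \tfrac{2(n-1)}{n}\,t_{n-1}\ \text{ Hom–Ext algebras.}$$
*For $n\geq4$, the numbers of complete exceptional collections and of basic tilting complexes up to shift are, respectively,*
$$\tfrac{4(n-1)^2}{n}\,t_{n-1}-\binom{3n-5}{n-2}\qquad\text{and}\qquad 2(n-1)(t_{n-1}+t_{n-2})-\binom{3n-5}{n-2}.$$

Both theorems rest on Lemma 3.1, which reads morphisms off the edges of a polygon. In type $\mathbb A$, morphisms come from crossings and from the rotational order at a common endpoint [Ar, GIMO]. In type $\mathbb D$ one more rule is needed, and it creates the obstruction in Theorem A. Polygons with a central point were used for type $\mathbb D$ in [AR]. The chordality condition is related to the characterization of these algebras by simple connectedness in [AS2].

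Section 2 collects the facts about derived categories that we use.

Section 3 classifies the complete exceptional collections of type $\mathbb D_n$ by trees and decides which ones give tilting complexes. The proof of Lemma 3.1 is postponed to Section 3.2.

Section 4 treats all Dynkin types and proves Theorem A.

Section 5 proves Theorem B, applies it to reflection factorizations, and treats type $\widetilde{\mathbb A}_{p,q}$. We do not compute the numbers for $\mathbb E_6,\mathbb E_7,\mathbb E_8$.

## 2. Preliminaries

Algebras are basic and are defined over an algebraically closed field $\Bbbk$.

### 2.1. Derived categories of Dynkin quivers

Let $\Delta$ have $n$ vertices and Coxeter number $h$. The category $\mathcal D=D^b(\operatorname{mod}\Bbbk Q)$ is the same for all orientations $Q$ of $\Delta$. Write $K$ for its Grothendieck group and $\chi$ for the Euler form. Put $(x,y)=\chi(x,y)+\chi(y,x)$ and $\operatorname{Hom}^\bullet(X,Y)=\bigoplus_i\operatorname{Hom}(X,Y[i])$. The following facts are standard [Ha].

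1. The vectors with $(x,x)=2$ form a root system of type $\Delta$. Indecomposables up to shift correspond to pairs of opposite roots, and each satisfies $\operatorname{Hom}^\bullet(X,X)=\Bbbk$.
2. The Serre functor is $\tau[1]$, and $\tau$ acts on $K$ as a Coxeter element.
3. The Auslander–Reiten quiver is $\mathbb Z\Delta$. Every map between nonisomorphic indecomposables is a sum of composites of irreducible maps.
4. There is a function $\operatorname{ph}$ on indecomposables that increases by $1/h$ along every arrow of $\mathbb Z\Delta$ and satisfies $\operatorname{ph}X[1]=\operatorname{ph}X+1$.

Suppose $X\not\cong Y$ are indecomposable and $\operatorname{Hom}(X,Y)\neq0$. Facts 2–4 give
$$0<\operatorname{ph}Y-\operatorname{ph}X\le 1-2/h. \tag{1}$$
Hence $\operatorname{Hom}^\bullet(X,Y)$ always lies in a single degree and has dimension $|\chi(X,Y)|$. Serre duality also gives $(x,y)=\chi(x,(1-\tau)y)$, so
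$$\chi(x,y)=\big(x,(1-\tau)^{-1}y\big). \tag{2}$$

### 2.2. Exceptional collections and tilting complexes

Let $\mathcal E$ be a set of indecomposables, each taken up to shift. The digraph $\Gamma(\mathcal E)$ has vertex set $\mathcal E$, with an arrow $X\to Y$ whenever $X\ne Y$ and $\operatorname{Hom}^\bullet(X,Y)\ne0$. We call $\mathcal E$ an **exceptional collection** if $\Gamma(\mathcal E)$ has no directed cycle, and **complete** if also $|\mathcal E|=n$. Along an arrow of an exceptional collection we have $\chi(X,Y)=(X,Y)=\pm1$. The **Hom–Ext algebra** is the ungraded algebra
$$H(\mathcal E)=\bigoplus_{X,Y\in\mathcal E}\operatorname{Hom}^\bullet(X,Y).$$

We use three results of Crawley-Boevey [CB].

- Every exceptional collection extends to a complete one.
- A complete collection generates $\mathcal D$, and its classes form a basis of $K$. In particular its graph is connected.
- An exceptional collection with $\ell$ members is a complete collection for some acyclic quiver with $\ell$ vertices, with the same Hom and Ext spaces.

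Call $\mathcal E$ **gradable** if its members can be shifted so that all morphisms between them have degree 0. The direct sum of a complete gradable collection, so shifted, is a tilting complex with endomorphism algebra $H(\mathcal E)$. Every basic tilting complex arises in this way, because by (1) its summands are ordered by $\operatorname{ph}$.

By [Ri], a tilting complex $T$ gives an equivalence $D^b(\operatorname{End}T)\to\mathcal D$ that sends the indecomposable projectives to the summands of $T$. By [Ri, HRS], the iterated tilted algebras of type $\Delta$ are exactly the algebras $\operatorname{End}T$.

For an arrow $X\to Y$, let $\theta(X,Y)\in(0,1)$ be the fractional part of $\operatorname{ph}Y-\operatorname{ph}X$.

**Lemma 2.1.** *An exceptional collection $\mathcal E$ is gradable if and only if there is a function $f:\mathcal E\to\mathbb R$ with $f(Y)-f(X)=\theta(X,Y)$ for every arrow. If $\mathcal E$ is complete, the required shifts are unique up to a common shift.*

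*Proof.* By (1), the morphisms along an arrow have degree 0 exactly when $\operatorname{ph}Y-\operatorname{ph}X=\theta(X,Y)$. So a gradable collection admits $f=\operatorname{ph}$. Conversely, given $f$, add a constant on each component so that $f\equiv\operatorname{ph}\pmod 1$. Then shift each object so that $\operatorname{ph}=f$. Uniqueness follows from connectedness. ∎

### 2.3. Quivers of type $\mathbb D_n$

Let $n\ge3$, with $\mathbb D_3=\mathbb A_3$, and put $m=n-1$, so that $h=2m$. Take an orthonormal basis $e_0,\dots,e_{m-1},e_o$ of $K\otimes\mathbb R$, and define $e_a$ for all $a\in\mathbb Z$ by $e_{a+m}=-e_a$. Up to sign, the roots are:

- the **radii** $r_a=e_a-e_o$, for $a\in\mathbb Z/2m$;
- the **chords** $[a,b]=e_a-e_b$, for $a<b<a+m$, where $[a,b]$ is identified with $[a+m,b+m]$.

Since all Coxeter elements are conjugate, we may assume that $\tau^{-1}e_a=e_{a+1}$ and $\tau^{-1}e_o=-e_o$. Define the **rotation** $\rho$ by $\rho e_a=e_{a+1}$ and $\rho e_o=e_o$. It has order $2m$ and commutes with $\tau$, so it preserves $\chi$.

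Put $\zeta=\exp(\pi i/m)$, and define a linear map $Z:K\to\mathbb C$ by $Z(e_a)=\zeta^a$ and $Z(e_o)=0$. Up to a scalar, this is the central charge used in [KST].

**Lemma 2.2.** *The number $\pi\theta(X,Y)$ is the counterclockwise angle from the line $\mathbb RZ(X)$ to the line $\mathbb RZ(Y)$.*

*Proof.* Let $\mu$ be a positive eigenvector of the adjacency matrix of $\Delta$. Its eigenvalue is $2\cos(\pi/h)$. For $X$ in the $\tau$-orbit belonging to the vertex $v$, put $Z'(X)=\mu_v\exp(\pi i\operatorname{ph}X)$.

The eigenvector equation says that $Z'$ is additive on meshes. A section of $\mathbb Z\Delta$ gives a basis of $K$, and the meshes determine all other classes from it. So $Z'$ comes from a linear map on $K$.

Both $Z$ and $Z'$ are multiplied by $\zeta$ under $\tau^{-1}$, whose characteristic polynomial is $(z^m+1)(z+1)$. As $\zeta$ is a simple root of this polynomial, $Z'$ is a nonzero multiple of $Z$. ∎

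## 3. Admissible trees

Throughout this section $\Delta=\mathbb D_n$.

### 3.1. Exceptional collections and admissible trees

Let $P$ be the convex polygon with vertices $\zeta^0,\dots,\zeta^m$ and the origin. We name these $n+1$ vertices $0,\dots,m$ and $o$. An **edge** is a segment joining two vertices, other than the segment from $0$ to $m$.

We identify the edge from $o$ to $a$ with $r_a$, and the edge from $a$ to $b$ with $[a,b]$. Distinct edges give distinct objects, and each edge is parallel to its image under $Z$. The edges at a vertex are linearly ordered counterclockwise. At the vertex $a$, their other ends appear in the order $a+1,\dots,m,o,0,\dots,a-1$. At $o$ the order is $r_0,\dots,r_m$.

**Lemma 3.1.** *(a) Every complete exceptional collection has a rotation that consists of edges of $P$ and contains $r_0$.*

*(b) There is no arrow $r_0\to r_m$. For any other pair of distinct edges, there is an arrow $x\to y$ if and only if one of the following holds:*

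1. *$x$ and $y$ cross;*
2. *$x$ and $y$ share a vertex, at which $y$ comes after $x$;*
3. *$x$ contains the vertex $0$ and $y$ contains the vertex $m$.*

**Definition 3.2.** An **admissible tree** is a noncrossing spanning tree of $P$ that contains $r_0$ and in which $o$ has degree at least 2. Its **type** is $(k,j)$, where $k$ is the degree of $o$ and $j+1$ is the distance from $o$ to $m$.

Write the radii of an admissible tree as $r_{a_1},\dots,r_{a_k}$, with $0=a_1<\dots<a_k\le m$. Let the **branch** $B_i$ consist of $r_{a_i}$ and all chords joined to $o$ through it. Chords do not cross radii, so $m$ is a vertex of $B_k$.

The path from $a_k$ to $m$ has increasing vertices, since a backward step would trap it beneath an earlier chord. We write its chords as $x_1,\dots,x_j$.

**Theorem 3.3.** *Admissible trees are complete exceptional collections, and every $\rho$-orbit of complete exceptional collections contains exactly one of them. The orbit has $m$ elements if the tree has type $(2,0)$, and $2m$ elements otherwise.*

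*Proof.* Let $\mathcal E$ be complete. By Lemma 3.1(a), we may assume that it consists of edges and contains $r_0$. No two of them cross, since a crossing gives arrows in both directions. Their classes are linearly independent, so they contain no cycle. Thus these $n$ edges form a noncrossing spanning tree.

Suppose $o$ is a leaf. Then the path from $0$ to $m$ consists of chords $y_1,\dots,y_\ell$ with increasing vertices, and $\ell\ge2$. Rule 2 gives $y_\ell\to\dots\to y_1$, and rule 3 gives $y_1\to y_\ell$. This is a directed cycle, which is impossible. So the tree is admissible.

Conversely, take an admissible tree. An arrow between different branches goes from $B_i$ to $B_{i'}$ with $i<i'$. Indeed, it either joins two radii or comes from rule 3, in which case it goes from $B_1$ to $B_k$. Inside a branch only rule 2 applies. A cycle in the line graph of a tree uses only edges at a single vertex, and those edges are linearly ordered. Hence there is no directed cycle.

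Finally, $r_0$ receives no arrow from another radius of the tree. It is the only radius with this property unless the type is $(2,0)$, when $r_m$ has it too. So if $\rho^i$ carries one admissible tree to another, then either $\rho^i=1$, or $\rho^i=\rho^m$ and the type is $(2,0)$. In the second case $\rho^m$ fixes the tree, because it fixes every chord and exchanges $r_0$ with $r_m$. ∎

**Theorem 3.4.** *An admissible tree of type $(k,j)$ is gradable if and only if one of the following mutually exclusive conditions holds:*

- *(I) $j=1$;*
- *(II) $(k,j)=(2,0)$;*
- *(III) the vertices $0$ and $m$ are both leaves adjacent to $o$.*

*Proof.* We measure angles in units of $\pi$. Angles at a vertex add, and the line graph of a tree is a union of cliques glued in a treelike way. So there is a function $f$ on the edges of the tree such that $f(y)-f(x)$ is the angle between $x$ and $y$ whenever $y$ comes after $x$ at a common vertex. By Lemma 2.2, $f(y)-f(x)=\theta(x,y)$ on all arrows given by rule 2.

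Now let $x\to y$ come from rule 3. Let $\alpha$ be the angle at $0$ between $x$ and $r_0$, and let $\beta$ be the angle at $m$ between $r_m$ and $y$. Both are less than $\frac12$, so $\theta(x,y)=\alpha+\beta$. Also $f(r_0)-f(x)=\alpha$. We claim that
$$f(y)-f(x)=\theta(x,y)+1-j. \tag{3}$$

If $j=0$, then $f(r_m)-f(r_0)=1$ and $f(y)-f(r_m)=\beta$, which gives (3).

If $j\ge1$, consider the polygon bounded by $r_{a_k},x_1,\dots,x_j$ and the segment from $m$ to $o$. Its angles sum to $j$, and its angle at $o$ is $1-a_k/m$. Its other angles therefore sum to $j-1+a_k/m$. Passing from $r_{a_k}$ along $x_1,\dots,x_j$ to $y$, the function $f$ decreases by each of those angles and then increases by $\beta$. Since $f(r_{a_k})-f(r_0)=a_k/m$, we get $f(y)-f(r_0)=1-j+\beta$. This proves (3).

In case (II), the arrows between the two branches are exactly those given by rule 3. Subtracting 1 from $f$ on $B_2$ gives a function as in Lemma 2.1.

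In every other type, the arrows given by rule 2 form a connected graph, so $f$ is the only candidate up to a constant. By (3), it works exactly when $j=1$ or rule 3 gives no arrow. The latter is condition (III). ∎

**Example 3.5.** For $n=4$, the tree $\{r_0,r_1,[1,2],[2,3]\}$ has type $(2,2)$, so it is not gradable. Its digraph consists of $r_0\to[2,3]\to[1,2]\to r_1$ and $r_0\to r_1$.

**Corollary 3.6.** *A complete exceptional collection of type $\mathbb D_n$ whose graph is an $n$-cycle is gradable if and only if $n=3$.*

*Proof.* For $n=3$, the possible types are $(2,0)$, $(2,1)$ and $(3,0)$. A tree of the last type satisfies (III), so all of them are gradable.

Let $n\geq4$. In case (I), the edges $r_0,r_{a_k},x_1$ form a triangle in the graph. In case (II), the neighbours of $r_0$ are the chords at $0$ or $m$. In case (III), they are the radii $r_{a_i}$ with $1<i<k$. In both of these cases the neighbours of $r_0$ are pairwise adjacent. So a gradable tree never has an $n$-cycle as its graph. ∎

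### 3.2. Proof of Lemma 3.1

Put $s(u)=1$ if $u$ is congruent to one of $0,\dots,m-1$ modulo $2m$, and $s(u)=-1$ otherwise. We have $(1-\tau)^{-1}e_b=\frac12(e_b+e_{b-1}+\dots+e_{b-m+1})$. So (2) gives
$$\chi(e_a,e_b)=\tfrac12s(b-a),\qquad \chi(e_o,e_o)=\tfrac12,\qquad \chi(e_a,e_o)=\chi(e_o,e_a)=0 .$$

In particular, $\chi(e_a-e_b,e_p)$ equals $(-1)^i$ if $p\in[a+im,b+im)$ for some $i$, and it is 0 if there is no such $i$. Similarly, $\chi(e_p,e_a-e_b)\ne0$ exactly when $p$ lies in some $(a+im,b+im]$. Arrows between distinct objects are therefore as follows, where "translate" means translate by a multiple of $m$.

- (R1) $r_p\to r_q$ if and only if $q-p$ is congruent to one of $1,\dots,m-1$ modulo $2m$.
- (R2) $[a,b]\to r_p$ if and only if a translate of $[a,b)$ contains $p$.
- (R3) $r_p\to[a,b]$ if and only if a translate of $(a,b]$ contains $p$.
- (R4) $[a,b]\to[p,q]$ if and only if a translate of $[a,b)$ contains exactly one of $p$ and $q$.

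For (R4), note that $0<q-p<m$. If $p$ and $q$ lie in different translates, those translates are consecutive, so their contributions add rather than cancel.

*Proof of (a).* The collection spans $K$, so it contains a radius. Choose a radius that receives no arrow from another radius of the collection, and rotate it to $r_0$. By (R1), all the radii now have indices in $[0,m]$. By (R2) and (R3), a chord with a multiple of $m$ in its interior would have arrows both to and from $r_0$. So every chord has a translate inside $[0,m]$.

*Proof of (b).* Take all indices in $[0,m]$. Then (R1) says that $r_p\to r_q$ exactly when $0<q-p<m$. This is rule 2 at $o$, with $r_0\to r_m$ omitted.

The untranslated intervals in (R2)–(R4) give the conditions
$$a\le p<b,\qquad a<p\le b,\qquad\text{and}\qquad a\le p<b\le q\ \text{ or }\ p<a\le q<b,$$
respectively. When all the inequalities are strict, these describe crossings. The cases of equality are exactly rule 2 at the vertices $0,\dots,m$.

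A nontrivial translate contributes only in three situations: $[0,b]\to r_m$, $r_0\to[a,m]$ and $[0,b]\to[p,m]$. Together these are rule 3. ∎

## 4. Hom–Ext algebras and tilting complexes

Now let $\Delta$ be any simply laced Dynkin diagram. We first make an observation about signs, familiar from [BGZ].

Let $x_1,\dots,x_\ell$ be the classes along an induced cycle in the graph of an exceptional collection. By changing signs, we can arrange that $(x_i,x_{i+1})=-1$ for $i<\ell$. The value $(x_\ell,x_1)=-1$ would then give the singular Cartan matrix of type $\widetilde{\mathbb A}_{\ell-1}$. So $(x_\ell,x_1)=1$. Hence the product of the pairings around the cycle depends only on $\ell$, and the Gram determinant is 4.

**Theorem 4.1.** *For complete exceptional collections $\mathcal E$ and $\mathcal E'$, the following are equivalent:*

- *(a) an autoequivalence of $\mathcal D$ carries $\mathcal E$ to $\mathcal E'$;*
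- *(b) $H(\mathcal E)\cong H(\mathcal E')$;*
- *(c) $\Gamma(\mathcal E)\cong\Gamma(\mathcal E')$;*
- *(d) an automorphism of $K$ preserving $\chi$ carries $\mathcal E$ to $\mathcal E'$.*

*Proof.* Clearly (a) implies (b). The Cartan matrix of $H(\mathcal E)$ records $\Gamma(\mathcal E)$, so (b) implies (c).

Assume (c), and let $x_i$ and $x_i'$ be corresponding classes. Label each edge of the graph by the ratio $(x_i,x_j)/(x_i',x_j')=\pm1$. By the observation above, the labels have product 1 around every induced cycle. A cycle with a chord splits into two shorter cycles, so the same holds around every cycle. The labels therefore have the form $\epsilon_i\epsilon_j$ for some signs $\epsilon_i$. The map $x_i\mapsto\epsilon_ix_i'$ preserves $\chi$, which proves (d).

Assume (d), and call the automorphism $g$. It permutes the roots and preserves the dimensions of the spaces $\operatorname{Hom}^\bullet$. Choose $Q$ so that every vertex is a source or a sink. The digraph of its indecomposable projectives $P_i$ is then a tree with no directed path of length 2.

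The objects $gP_i$ form a complete collection with the same digraph. Since this digraph is a tree, Lemma 2.1 lets us shift them to a tilting complex $\bigoplus T_i$. There are no composable arrows, so its endomorphism algebra is isomorphic to that of $\bigoplus P_i$, with $T_i$ corresponding to $P_i$.

Rickard's theorem now gives an autoequivalence $F$ with $FP_i\cong T_i$. Thus $[FP_i]=\pm g[P_i]$. Both $F$ and $g$ preserve $\chi$ and the digraph is connected, so the sign does not depend on $i$. Hence $F$ acts on $K$ as $\pm g$, which proves (a). ∎

**Theorem 4.2.** *An exceptional collection is gradable if and only if its graph is chordal.*

*Proof.* By Lemma 2.1, the collection is gradable exactly when the signed sum of $\theta$ vanishes around every cycle. It is enough to test induced cycles. So the collection is gradable exactly when each induced cycle, taken as a collection by itself, is gradable.

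An induced cycle of length $\ell$ is a complete collection for an acyclic quiver with $\ell$ vertices. The symmetrized Euler form of this quiver is positive definite, indecomposable, and of determinant 4. The quiver therefore has type $\mathbb D_\ell$. By Corollary 3.6, the cycle is gradable exactly when $\ell=3$. ∎

*Proof of Theorem A.* The first statement follows from Section 2.2 and Theorem 4.2.

If $\Delta$ is not of type $\mathbb A$, it contains $\mathbb D_4$. Regard the collection of Example 3.5 as a set of representations supported on this subdiagram, and extend it to a complete collection. The graph of the result is not chordal. By Theorem 4.1, its Hom–Ext algebra is not isomorphic to that of any chordal collection. ∎

A root system of type $\mathbb A$ has no subsystem of type $\mathbb D_\ell$ with $\ell\ge4$. So in type $\mathbb A$ every graph is chordal, and we recover the correspondence of [BGM].

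## 5. Applications

Recall that $t_r$ counts the noncrossing spanning trees on $r+1$ points in convex position, and that $G(z)=\sum_r t_rz^r$ satisfies $G=1+zG^3$ [No].

### 5.1. Enumeration in type $\mathbb D_n$

*Proof of Theorem B.* Consider noncrossing spanning forests on the points $0,\dots,\ell$ that have two components, one containing $0$ and the other containing $\ell$. The two components are intervals. So the generating function of these forests, counted by $\ell$, is $U=zG^2$. It satisfies $G=1/(1-U)$.

Take an admissible tree of type $(k,j)$. The ends of its radii and of $x_1,\dots,x_j$ cut $[0,m]$ into $k-1+j$ intervals. The remaining chords form such a forest on each interval, and any choice of forests can occur. So there are $[z^m]U^{k-1+j}$ admissible trees of type $(k,j)$.

Summing over $k\ge2$ and $j\ge0$, and using Lagrange inversion, the number of admissible trees is
$$[z^m]\frac{U}{(1-U)^2}=[z^{m-1}]G^4=\frac{4}{3m+1}\binom{3m+1}{m-1}=\frac{2m}{m+1}\,t_m .$$

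The trees satisfying (I) or (II) number $[z^m](U+U^2+U^3+\cdots)=t_m$. Deleting the leaves $0$ and $m$ identifies the trees satisfying (III) with all noncrossing spanning trees on $\{1,\dots,m-1,o\}$. There are $t_{m-1}$ of these. So $t_m+t_{m-1}$ admissible trees are gradable.

There are $[z^m]U=\frac1m\binom{3m-2}{m-1}$ trees of type $(2,0)$, and all of them are gradable. Weighting the trees by the orbit sizes in Theorem 3.3 gives the number of complete collections. Doing the same for the gradable trees gives, by Lemma 2.1, the number of basic tilting complexes up to shift.

Now let $n\ge5$. An automorphism of $K$ preserving $\chi$ permutes the roots and commutes with $\tau$. Every automorphism of the root system $\mathbb D_n$ is a signed permutation. One that commutes with $\tau$ sends $e_o$ to $\pm e_o$ and $e_0$ to some $e_a$, and is determined by these images. It therefore equals $\pm\rho^i$ for some $i$.

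By Theorems 3.3 and 4.1, Hom–Ext algebras correspond bijectively to admissible trees. The iterated tilted algebras correspond to the gradable ones. ∎

**Example 5.1.** For $n=4$, triality makes further identifications. Sorting the 18 admissible trees by their digraphs leaves nine classes. One is Example 3.5. The other eight give:

- the four path algebras of type $\mathbb D_4$;
- the commutative square;
- the two non-hereditary algebras with radical square zero on a quiver of type $\mathbb D_4$;
- the linearly oriented quiver $\mathbb A_4$ modulo its longest path.

The first values are as follows.

| $n$ | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|
| complete exceptional collections | 87 | 584 | 3835 | 25008 | 162792 |
| tilting complexes up to shift | 69 | 416 | 2565 | 16044 | 101388 |
| Hom–Ext algebras | 9 | 88 | 455 | 2448 | 13566 |
| iterated tilted algebras | 8 | 67 | 328 | 1701 | 9180 |

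Since $t_{r-1}/t_r\to4/27$, the proportion of Hom–Ext algebras of type $\mathbb D_n$ that are iterated tilted tends to $31/54$.

### 5.2. Reflection factorizations

**Corollary 5.2.** *Up to interchanging adjacent commuting factors, a Coxeter element of $W(\mathbb D_n)$ has $\frac{4(n-1)^2}{n}t_{n-1}-\binom{3n-5}{n-2}$ factorizations into $n$ reflections.*

*Proof.* By [IS], these factorizations correspond to the orderings of complete exceptional collections that are compatible with the arrows. Two factors commute exactly when no arrow joins them. Any two compatible orderings of one collection differ by interchanges of adjacent members not joined by an arrow. So the classes of factorizations correspond to the collections. ∎

### 5.3. Type $\widetilde{\mathbb A}_{p,q}$

The series $G$ also counts the iterated tilted algebras in the Euclidean family. Let $\varphi$ be Euler's function, and for $p,q\geq 1$ put
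$$b(p,q)=\frac1{2pq}\sum_{k\ge1}k\binom{2k}{k}\binom{3p}{p-k}\binom{3q}{q-k},\qquad N(p,q)=\sum_{d\mid\gcd(p,q)}\frac{\varphi(d)}{d}\,b\!\left(\frac pd,\frac qd\right).$$

**Theorem 5.3.** *The number of iterated tilted algebras of type $\widetilde{\mathbb A}_{p,q}$ is $N(p,q)$ if $p\ne q$. If $p=q$, it is*
$$\frac12N(p,p)+\frac1{4p}\sum_{k\ge1}k\,2^{k}\binom{3p}{p-k}.$$

*Proof.* By [AS1], the iterated tilted algebras of type $\widetilde{\mathbb A}$ are the gentle algebras whose quiver has exactly one cycle, with equally many clockwise and counterclockwise relations on it.

Such an algebra determines its gentle presentation up to isomorphism. Indeed, its radical filtration gives the number of nonzero paths of each length between any two vertices. Length 1 gives the quiver. Length 2 gives the relations, except possibly where two paths of length 2 are parallel. If these form a square, both or neither is a relation, by the condition on the cycle. If they involve a double arrow, length 3 gives the relations up to exchanging its two arrows.

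Gentle presentations correspond to ribbon graphs with one marked corner at each vertex [OPS]. The edges of the graph are the vertices of the quiver, and the unmarked corners are its arrows. A composite of two arrows is nonzero exactly when the corners are consecutive at one vertex.

In our case the ribbon graph has one cycle, and hence two faces. The numbers of marked corners in the faces are derived invariants ([AG], [OPS, Theorem 6.1]). In type $\widetilde{\mathbb A}_{p,q}$ they are $p$ and $q$.

Each vertex on the cycle contributes a directed path to the cycle of the quiver. The direction of this path is determined by the face that contains the mark of the vertex. Relations on the cycle occur exactly between consecutive vertices marked in the same face. So the condition of [AS1] says that equally many vertices of the cycle, say $k$, are marked in each face.

Let $x$ and $y$ count the marks in the first and second face. The trees hanging in one corner have a generating function $S$ with $S=1/(1-xS^2)$, so $S=G(x)$ in the first face. A vertex of the cycle, together with its trees, thus contributes
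$$A=xG(x)^2G(y)\qquad\text{or}\qquad B=yG(y)^2G(x),$$
according to where it is marked. We have $AB=(G(x)-1)(G(y)-1)$, and Lagrange inversion gives $[x^p](G(x)-1)^k=\frac kp\binom{3p}{p-k}$. Hence
$$b(p,q)=[x^py^q]\sum_{k\ge1}\frac1{2k}\binom{2k}k(AB)^k.$$
Burnside's lemma for the rotations of the cycle shows that $N(p,q)$ counts the graphs with labelled faces. This settles the case $p\ne q$.

If $p=q$, we must also allow the $2k$ symmetries that reverse the cycle and exchange the faces. Those that fix a vertex fix no graph, since they move its mark to the other face. Each of the other $k$ fixes $[x^p](2G(x)-2)^k$ graphs, because one half of the cycle can be chosen freely. Burnside's lemma for the group of order $4k$ gives the stated formula. ∎

For example, there are 1, 3, 12 and 8 iterated tilted algebras for $(p,q)=(1,1)$, $(2,1)$, $(3,1)$ and $(2,2)$.
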